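\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\reals}{\mathbb R}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{^{\top}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\COPY}{\textsc{copy}}
\newcommand{\NAND}{\textsc{nand}}
\newcommand{\sO}{\mathsf O}
\newcommand{\sU}{\mathsf U}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sV}{\mathsf V}

\title{Labeled Pentagons and the Universality\\ of Complementary Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every instance of the problem ``End of the Line'' can be written, in
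polynomial time, as a labeling of the facets of a product of pentagons.
The completely labeled vertices are exactly the ends of the lines, their
signs distinguish sources from sinks, and for a designated missing label
the Lemke paths join the same pairs of ends as the lines do.
The same holds for the equilibria, indices, and Lemke--Howson paths of a
nondegenerate bimatrix game in which one payoff matrix depends only on
the size of the game, the other consists of unit vectors, and both have
at most two nonzero entries in each row and column.
The proof is combinatorial and does not use Brouwer functions.
It follows that for oriented Euler complexes of any even dimension
$d\ge4$, even manifolds, finding a second room partition is
PPAD-complete and finding one of opposite sign is PPADS-complete.
For $d=2$ both problems are known to take near-linear time, but they
become complete for rainbow matchings in a family of directed
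five-cycles.
For labeled powers of a fixed simple polytope we obtain a dichotomy:
both problems take linear time if the polytope is a product of
simplices, and are complete in all other cases.

\bigskip\noindent
\textbf{Keywords:}
Complementary pivoting, Euler complex, index, labeled polytope,
Lemke--Howson algorithm, PPAD, PPADS, rainbow matching.

\bigskip\noindent
\textbf{AMS 2020 subject classification:} 90C33, 91A05, 68Q17
\end{abstract}

\section{Introduction}

The algorithm of Lemke and Howson (1964) arranges the Nash equilibria of
a nondegenerate bimatrix game, together with one artificial equilibrium,
into pairs that are joined by pivoting paths.
By a theorem of Shapley (1974), each path leads from an equilibrium of
index $-1$ to one of index $+1$.
A game therefore carries a set of endpoints, a sign for each of them,
and a pairing.
Papadimitriou (1994) abstracted this structure to directed paths, or
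{\em lines}, that are described by arbitrary Boolean circuits.
Given one source, the search for any other end of a line defines the
complexity class PPAD, and the search for a sink defines the class PPADS.

Finding a Nash equilibrium is PPAD-complete (Daskalakis, Goldberg, and
Papadimitriou, 2009; Chen, Deng, and Teng, 2009).
The proof goes from lines to continuous maps, then to arithmetic
circuits, and then to games, although both the first and the last object
in this chain are governed by the same combinatorial argument.
One would like to find a family of polytopes with a known and simple
vertex structure on which the {\em labels alone} encode the lines.
Dual cyclic polytopes were the natural candidate, because they have
exponentially long pivoting paths (Morris, 1994; Savani and von Stengel,
2006).
However, their completely labeled vertices are perfect matchings of an
Euler graph.
A second matching can be found in polynomial time (Casetti, Merschen,
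and von Stengel, 2010), and V\'egh and von Stengel (2015) find one of
opposite sign in near-linear time.
Their paper closes by asking for a direct encoding of lines as a
pivoting system, and for the complexity of room partitions when Euler
graphs are replaced by Euler complexes of higher dimension.

We make three contributions.
The first and main one is that products of pentagons are universal
(Theorem~\ref{t-main}).
For every system of lines there is a labeling of such a product that
reproduces the ends, the signs, and the pairing.
The corresponding games are nondegenerate, and the payoff matrix of the
column player consists of diagonal copies of the block
\begin{equation}
\label{block}
\begin{pmatrix}3&2&0\\0&2&3\end{pmatrix}.
\end{equation}
Second, we determine the complexity of finding another room partition,
with or without a prescribed sign, in oriented Euler complexes of all
even dimensions $d\ge4$ (Theorem~\ref{t-oik}).
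The even dimensions are those in which a room partition has a sign.
Third, we classify all simple polytopes by the complexity of
these problems on their labeled powers (Theorem~\ref{t-dich}).
The pentagon is the smallest polytope that makes them hard.

Four known theorems on general bimatrix games are special cases of the
main theorem.
They concern the hardness of finding any equilibrium, a Lemke--Howson
equilibrium for a given missing label, an equilibrium of positive index,
and a unique equilibrium; the last two were proved in 2026.
These statements are not new, and we credit them in
Section~\ref{s-related}.
What is new is a single exact correspondence that contains all four and
needs no numerical information.
This is what allows us to transfer them to matchings and Euler
complexes.

The construction has two ideas.
A labeled pentagon acts as a switch for two tokens, and a completely
labeled vertex is a routing of tokens along disjoint cycles.
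Two switches make a logic gate with the three values $0$, $1$, and~$*$,
where $*$ is an extra token that can be neither created nor destroyed.
A feedback loop of such gates is a latch, with two stable states of
positive sign and one undecided state of negative sign.
The states of many latches form a grid whose points alternate in sign,
and a control circuit can cancel neighboring points in pairs.
We cancel all points except those that stand for ends of lines.

Section~\ref{s-pent} introduces labeled pentagons and states the main
theorem.
Section~\ref{s-circ} builds the gates, and Section~\ref{s-latch} builds
the latches and completes the proof.
Section~\ref{s-related} compares our approach with earlier work.
Section~\ref{s-conseq} treats matchings, Euler complexes, and other
polytopes.
Section~\ref{s-conclude} states what remains open.

\section{Labeled pentagons and bimatrix games}
\label{s-pent}

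A {\em line system} $L$ is given by two Boolean circuits
$S,P:\{0,1\}^n\to\{0,1\}^n$.
It is the digraph on $\{0,1\}^n$ that has the arc $(x,y)$ if $x\ne y$,
$S(x)=y$, and $P(y)=x$.
A {\em source} has an outgoing but no incoming arc, and a {\em sink} has
an incoming but no outgoing arc.
Sources and sinks are the {\em ends} of~$L$, and a {\em line} is a path
from a source to a sink.
The zero vector $\0$ is required to be a source.
Finding an end other than $\0$ is the defining problem of PPAD, and
finding a sink is the defining problem of PPADS.

Consider a simple polytope of dimension $m$ in which each facet has one
of $m$ {\em labels}.
A face has the labels of the facets that contain it, and a vertex with
all labels is {\em completely labeled} ({\em CL}).
Its {\em sign} is $-\sgn\det F$, where the columns of $F$ are the outer
normals of its facets in the order of their labels.
(The minus sign is a normalization.)
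For any label~$w$, the vertices and edges that have all labels except
possibly $w$ form disjoint paths and cycles.
The endpoints of these {\em Lemke paths} for the {\em missing label} $w$
are the CL vertices.
The two endpoints of a path have opposite sign, and the direction from
the negative to the positive endpoint can be computed at each vertex of
the path (V\'egh and von Stengel, 2015, Theorem~3 and Proposition~4).
Hence, given a CL vertex, finding another one is in PPAD, and finding
one of opposite sign is in PPADS.

We use the pentagon
\begin{equation}
\label{pent}
\Pi=\{(x_u,x_v)\in\reals^2\mid
-x_u\le0,~ -x_v\le0,~ 3x_u\le1,~ 2x_u+2x_v\le1,~ 3x_v\le1\}.
\end{equation}
Its sides are listed in cyclic order, and we give them the labels
$u,v,\ell,m,r$ in this order.
We call the labeled pentagon a {\em switch} $(u,v;\ell,m,r)$, with
{\em nodes} $u,v$ and {\em targets} $\ell,m,r$.
A {\em switch system} consists of $h$ switches whose $2h$ nodes are
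distinct and whose targets are among these nodes.
It defines a labeling of the simple polytope $\Pi^h$ in which the nodes
serve both as labels and as coordinates.

A vertex $x$ of $\Pi^h$ puts each switch in one of five {\em states}.
Node $i$ is {\em active} if $x_i>0$.
From each active node we draw one {\em arc} to a target whose inequality
is binding, as follows.
\begin{equation}
\label{states}
\begin{array}{c|c|c|l}
\text{state}&(x_u,x_v)&\text{labels}&\text{arcs}\\\hline
\sO&(0,0)&u,v&\text{none}\\
\sU&(1/3,0)&v,\ell&u\to\ell\\
\sS&(1/3,1/6)&\ell,m&u\to\ell,~~v\to m\\
\sD&(1/6,1/3)&m,r&u\to m,~~v\to r\\
\sV&(0,1/3)&r,u&v\to r
\end{array}
\end{equation}
The letters $\sS$ and $\sD$ stand for ``straight'' and ``diverted''.
Two states are adjacent on $\Pi$ if they are cyclically consecutive in
this table.
A switch {\em uses} the targets of its arcs, and a node is a {\em head}
if some arc points to it.
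There are as many arcs as active nodes.

\begin{lemma}
\label{l-cycles}
A vertex of $\Pi^h$ has label $i$ if and only if $i$ is inactive or a
head.
It is CL if and only if its arcs form a permutation of the active nodes.
If this permutation has $c$ cycles, then the sign of the vertex is
$(-1)^{c+1}$.
\end{lemma}

\begin{proof}
The first claim is read off from (\ref{states}), and the second follows
by counting.
Let $\pi$ be the permutation, on $k$ active nodes.
Form the matrix $F'$ whose column $i$ is $-e_i$ if $i$ is inactive, and
otherwise the normal of the facet that belongs to the arc out of~$i$.
It is block diagonal, and the five states give blocks with determinants
$1,-3,6,6,-3$.
So $\sgn\det F'=(-1)^k$.
Sorting the columns by their labels permutes them by~$\pi$, which has
parity $(-1)^{k-c}$.
Hence $\sgn\det F=(-1)^c$.
\end{proof}

A switch system defines a $2h\times3h$ game $(A,B)$ with a row for each
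node and three columns for each switch.
In $A$, these columns are the unit vectors $e_\ell,e_m,e_r$.
In $B$, they contain the block (\ref{block}) in rows $u,v$ and zeros
elsewhere.
The best-response polytopes of the game are
\[
\Pi^h=\{x\mid x\ge\0,~B\T x\le\1\},\qquad Q=\{y\mid y\ge\0,~Ay\le\1\}.
\]
After scaling, the equilibria are the pairs $(x,y)$ in $\Pi^h\times Q$
with
\begin{equation}
\label{br}
x_i>0~\Rightarrow~(Ay)_i=1,\qquad y_j>0~\Rightarrow~(B\T x)_j=1
\end{equation}
for all $i$ and $j$, where $(\0,\0)$ is the artificial equilibrium.
An equilibrium with supports $I,J$ of size $k$ has {\em index}
$(-1)^{k+1}\sgn(\det A_{IJ}\det B_{IJ})$.
The Lemke--Howson paths for the missing row $w$ are obtained by dropping
the first condition in (\ref{br}) for $i=w$; see von Stengel (2021).
The next statement specializes known facts about unit vector games
(Balthasar, 2009; Savani and von Stengel, 2016).

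\begin{proposition}
\label{p-game}
The game $(A,B)$ is nondegenerate.
The map $(x,y)\mapsto x$ is a bijection from its equilibria, including
the artificial one, to the CL vertices of\/ $\Pi^h$.
It takes index to sign.
For each missing row, it takes the two ends of a Lemke--Howson path to
the two ends of a Lemke path.
\end{proposition}

\begin{proof}
A mixed strategy with support size $k$ has at most $k$ pure best
responses.
For $x$ this holds because no point of $\Pi$ has three binding
inequalities, and for $y$ because at most $k$ rows have positive payoff.
If (\ref{br}) holds and $x_i>0$, then $y_j>0$ for some column $j$ of $A$
that equals~$e_i$, so $x$ has label~$i$.
Hence $x$ is CL.
Conversely, if $x$ is CL, then its binding columns have the active nodes
as their labels, each once.
So (\ref{br}) holds for exactly one~$y$, the indicator vector of these
columns.
If they are ordered by the tails of their arcs, then $\det B_{IJ}>0$ and
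$A_{IJ}$ is the permutation matrix of~$\pi$.
The index is therefore $(-1)^{k+1}(-1)^{k-c}=(-1)^{c+1}$.
Finally, along a Lemke--Howson path for the missing row~$w$, the point
$x$ moves continuously and has all labels except possibly~$w$.
It therefore stays on one Lemke path, and distinct equilibria have
distinct~$x$.
\end{proof}

For example, the single switch $(u,v;u,v,u)$ is CL in the states
$\sO,\sU,\sS,\sD$, with $0,1,2,1$ cycles.
Its $2\times3$ game has three Nash equilibria, of index $1,-1,1$.

Our main result is the following.

\begin{theorem}
\label{t-main}
From a line system $L$ one can compute in polynomial time a switch
system and a label~$\rho$ with the following properties.
\begin{itemize}
\item[\rm(a)]
There is a bijection between the ends of $L$ and the CL vertices of\/
$\Pi^h$, computable in polynomial time in both directions, that maps the
source $\0$ to the vertex~$\0$.
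\item[\rm(b)]
Sources correspond to vertices of sign $-1$, and sinks to vertices of
sign~$+1$.
\item[\rm(c)]
Two ends belong to the same line if and only if their vertices are
joined by a Lemke path for the missing label~$\rho$.
\item[\rm(d)]
Each switch has five distinct labels, and each node is a target at most
twice.
\end{itemize}
\end{theorem}

\section{Circuits made of switches}
\label{s-circ}

In this section we show that switch systems evaluate three-valued
circuits with feedback.
CL vertices will satisfy strict gate rules, and the relevant
intermediate vertices of Lemke paths will satisfy relaxed rules.

\begin{definition}
\label{d-circ}
A {\em circuit} consists of {\em wires} and {\em gates}.
A \COPY\ gate has one input wire $a$ and two output wires $y,z$.
A \NAND\ gate has two input wires $a,b$ and one output wire~$w$.
The three wires of a gate are distinct.
Each wire is an input of exactly one gate, its {\em consumer}.
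Each wire except for one special wire $\lambda$ is an output of exactly
one gate, its {\em producer}, and $\lambda$ has no producer.
Cycles are allowed.

A {\em weak solution} gives each wire a value in $\{0,*,1\}$ so that:
\begin{itemize}
\item
at a \COPY\ gate, $a\in\{0,1\}$ implies $y=z=a$, and $z\ne0$ implies
$y=1$;
\item
at a \NAND\ gate, $a=0$ or $b=0$ implies $w=1$, and $a=b=1$ implies
$w=0$.
\end{itemize}
The values $0$ and $1$ are {\em pure}, and a wire with value $*$ is
{\em starred}.
A weak solution is {\em exact} if each gate has as many starred outputs
as starred inputs.
\end{definition}

In an exact solution, a \COPY\ gate maps $*$ to $(*,0)$ or $(1,*)$.
A \NAND\ gate with a starred input has $1$ as its other input and $*$ as
its output.
If $\lambda$ is pure, then the starred wires form disjoint cycles.

Consider a circuit with $N\ge10$ wires.
Each wire shares a gate with at most four others.
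By the theorem of Dirac (1952), a graph on $N$ vertices with minimum
degree at least $N/2$ has a Hamiltonian cycle, and the usual proof finds
it in polynomial time.
We can therefore list the wires as $w_1,\ldots,w_N=\lambda$ so that no
two cyclically consecutive wires share a gate.

We create two nodes $w^0,w^1$ for each wire $w$, and an {\em inner node}
$p$ for each gate.
These nodes are distinct, except that we identify $\lambda^1$ with
$w_{N-1}^0$.
Let
\[
\rho=s(w_1)=\lambda^0,\qquad s(w_j)=w_{j-1}^0\quad(1<j\le N),
\]
so that $s(\lambda)=\lambda^1$.
Each gate is replaced by two switches:
\begin{equation}
\label{gates}
\begin{array}{lll}
\text{\COPY}:&(a^1,\,s(y);~p,\,y^1,\,y^0),&(p,\,s(z);~a^0,\,z^1,\,z^0),\\[2pt]
\text{\NAND}:&(a^1,\,s(w);~a^0,\,p,\,w^1),&(b^1,\,p;~b^0,\,w^0,\,w^1).
\end{array}
\end{equation}
Every node occurs exactly once before a semicolon, so this is a switch
system.
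Every node occurs at most twice after a semicolon.
By the choice of the order of the wires, the five labels of each switch
are distinct.
So Theorem~\ref{t-main}(d) holds for every system of this form.

Informally, one token runs through all wires in turn.
It enters wire $w$ at $s(w)$ and leaves at $w^0$, where the next wire
begins, and it passes through $w^1$ if the wire has value~$1$.
The {\em track} of $w$ is the following sequence of nodes:
$s(w)$; the inner node of the producer of $w$, if that is a \NAND\ gate;
$w^1$; the inner node of the consumer of $w$, if that is a \COPY\ gate.
For $w=\lambda$, the node $s(\lambda)=\lambda^1$ is listed once.
The tracks partition the nodes.

A {\em $\rho$-vertex} is a vertex of $\Pi^h$ that has all labels except
possibly~$\rho$.
That is, each active node other than $\rho$ is a head.
We call a $\rho$-vertex {\em late} if $\lambda^1$ is a head.

\begin{lemma}
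\label{l-late}
In a late vertex, $s(w)$ is active and $w^0$ is a head for every wire
$w\ne\lambda$.
Every CL vertex other than $\0$ is late.
\end{lemma}

\begin{proof}
By (\ref{states}), a switch uses $\ell$ only if $u$ is active, and $m$
or $r$ only if $v$ is active.
Now inspect (\ref{gates}).
If $w^0$ is a head, then a node on the track of $w$ is active.
If a node on that track other than $s(w)$ is active, then it is a head,
and so an earlier node on the track is active.
In both cases it follows that $s(w)$ is active.
Moreover, if $s(w_j)$ is active and $j>1$, then $w_{j-1}^0=s(w_j)$ is a
head.
The first claim follows by downward induction from
$w_{N-1}^0=\lambda^1$.

A CL vertex other than $\0$ has an active node, so the same induction
shows that $\rho$ is active.
Since the vertex is CL, $\rho=\lambda^0$ is a head.
Then $s(\lambda)=\lambda^1$ is active, and hence a head.
\end{proof}

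A late vertex gives values to the wires.
A wire $w\ne\lambda$ has value $0$, $1$, or $*$ according as its
producer uses only~$w^0$, only~$w^1$, or both.
One of these cases applies, because $w^0$ is a head: if the consumer
uses $w^0$, then $w^1$ is active and must be used by the producer.
The wire $\lambda$ has value $0$ if $\lambda^1$ is inactive, value $1$
if $\lambda^0$ is a head, and value $*$ otherwise.
For every wire~$w$,
\begin{equation}
\label{read}
w=0~\Rightarrow~w^1\text{ is inactive},\qquad
w=1~\Rightarrow~\text{the consumer of $w$ uses }w^0.
\end{equation}
The first output of a \COPY\ gate depends only on the state of its first
switch, and the second output only on that of its second switch:
\begin{equation}
\label{out}
\text{the states $\sV,\sD,\sS$ give the values $0,*,1$, respectively.}
\end{equation}

\begin{proposition}
\label{p-circ}
Consider the switch system {\rm(\ref{gates})} of a circuit.
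\begin{itemize}
\item[\rm(a)]
The values of a late vertex form a weak solution.
\item[\rm(b)]
The late vertices where $\lambda$ is pure are mapped bijectively to the
exact solutions where $\lambda$ is pure.
Those with $\lambda=1$ are the CL vertices other than~$\0$.
\item[\rm(c)]
If the starred wires of an exact solution with $\lambda=1$ form $\gamma$
cycles and include $\nu$ outputs of \NAND\ gates, then its CL vertex has
sign $(-1)^{\gamma+\nu}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We use (\ref{read}) and Lemma~\ref{l-late}.
Consider a \COPY\ gate.
If $z\ne0$, then $p$ is active and hence a head, so the first switch is
in state $\sS$ and $y=1$.
If $a=0$, then the first switch is in state~$\sV$, so $y=0$ and thus
$z=0$.
If $a=1$, then the second switch uses $a^0$ and is in state~$\sS$, so
$z=1$ and thus $y=1$.

At a \NAND\ gate, $w^0$ is used only if both $b^1$ and $p$ are active,
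and $p$ is active only if $a^1$ is.
So $a=0$ or $b=0$ implies $w=1$.
If $a=b=1$, then both switches use their target~$\ell$.
Then neither uses its target $r=w^1$, so $w=0$.

(b) A late vertex is CL if and only if its active node $\rho$ is a head,
that is, $\lambda=1$.
In that case all active nodes are heads.
If $\lambda=0$, then all active nodes other than $\rho$ are heads, and
so is the inactive node~$\lambda^1$.
In both cases, counting the arcs shows that no node is the head of two
arcs, and that every head other than $\lambda^1$ is active.
In particular, an inner node is active if and only if it is a head.
Also, the value of a wire $w$ can now be read off at its consumer.
It is $0$ if $w^1$ is inactive, $1$ if the consumer uses~$w^0$, and $*$
otherwise.

The first switch of a gate is in state $\sV$, $\sS$, or~$\sD$.
For a \COPY\ gate, $p$ is active exactly in state~$\sS$.
For a \NAND\ gate, $p$ is active exactly in states $\sS$ and $\sD$, and
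in state $\sD$ the second switch must not use $w^1$ again.
This leaves the following pairs of states.
\[
\begin{array}{c|cccc}
\text{\COPY}&\sV\sV&\sS\sS&\sD\sV&\sS\sD\\\hline
a&0&1&*&*\\
y,z&0,0&1,1&*,0&1,*
\end{array}
\qquad
\begin{array}{c|cccccc}
\text{\NAND}&\sV\sO&\sV\sU&\sS\sV&\sS\sS&\sD\sS&\sS\sD\\\hline
a,b&0,0&0,1&1,0&1,1&*,1&1,*\\
w&1&1&1&0&*&*
\end{array}
\]
The tables list each exact assignment to a gate once.
So the values form an exact solution, and they determine the vertex.
Conversely, given an exact solution with pure~$\lambda$, choose the
states from the tables.
Then $w^0$ is a head for each $w\ne\lambda$, and the nodes $w^1$ for
$w\ne\lambda$ and the inner nodes are active only if they are heads.
This is a late vertex with the given values.

(c) Let $\pi$ be the permutation of Lemma~\ref{l-cycles}.
For each starred output $w$ of a \NAND\ gate, exchange the heads $w^0$
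and $w^1$ of the two arcs that point to them.
The resulting permutation $\pi'$ differs from $\pi$ by $\nu$
transpositions.
By the tables and (\ref{states}), $\pi'$ leads from $s(w)$ along the
track of $w$ to $w^0$, for every wire~$w$.
These paths form one cycle.
At a gate with starred input $a$ and starred output~$w$, it leads from
$a^1$ to $w^1$, directly or via the inner node.
These paths form $\gamma$ further cycles, and all active nodes are now
accounted for.
So the number of cycles of $\pi$ is congruent to $1+\gamma+\nu$
modulo~$2$, and Lemma~\ref{l-cycles} gives the sign.
\end{proof}

\section{Lines, grid matchings, and latches}
\label{s-latch}

We first replace the line system by two matchings of the {\em grid}
$\{0,1,2\}^D$.
Two points of the grid are joined by an edge if they differ by $1$ in a
single coordinate.
A point is {\em even} or {\em odd} according to its number of
coordinates equal to~$1$.

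\begin{lemma}
\label{l-grid}
Let $L$ be a line system on $\{0,1\}^n$ and let $D=2n+2$.
The grid has matchings $M_0$ and $M_1$, in which the partner of a point
can be computed in polynomial time, with the following properties.
The matching $M_0$ misses a single point~$o$.
The points missed by $M_1$ correspond bijectively, and in polynomial
time, to the ends of $L$ other than~$\0$, with sinks even and sources
odd.
If the source $\0$ is represented by~$o$, then two ends belong to the
same line if and only if their points are in the same component of
$M_0\cup M_1$.
\end{lemma}

\begin{proof}
Replace each arc $(x,y)$ of $L$ by the directed path
\[
(x,x,0)\to\cdots\to(x,y,0)\to(x,y,1)\to\cdots\to(y,y,1)\to(y,y,0)
\]
in the cube $\{0,1\}^{2n+1}$, where the dots change the differing bits
from left to right.
An interior vertex of this path is either $(x,x',0)$ with $x'\ne x$, or
$(x',y,1)$, and in both cases it determines the arc.
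We obtain a subdivision $L'$ of $L$ whose arcs are edges of the cube and
can be computed locally.

Write grid points as $(t,v)$ with $t\in\{0,1,2\}$.
The matching $M_0$ joins $(0,v)$ to $(1,v)$ for every~$v$.
For $v\ne\0$ it joins $(2,v)$ to $(2,v')$, where $v'$ is obtained by
exchanging the values $1$ and $2$ in the first nonzero coordinate
of~$v$.
It misses only $o=(2,\0)$.

For a vertex $v$ of the cube, let $v^+$ be the even and $v^-$ the odd
point among $(0,v)$ and $(1,v)$.
To obtain $M_1$ from $M_0$, delete the edge $v^-v^+$ for each $v$ that
lies on an arc of~$L'$.
Then add $v^+w^-$ for each arc $(v,w)$ of~$L'$.
This is a grid edge, because $v^+$ and $w^-$ have the same first
coordinate.
Finally, join $o$ to $\0^-=(1,\0)$.
Then $M_1$ misses exactly the points $v^+$ for sinks $v$ and $v^-$ for
sources $v\ne\0$.
A line of $L'$ from $v$ to $w$ becomes the component
$v^-,v^+,\ldots,w^-,w^+$ of $M_0\cup M_1$, preceded by $o$ if $v=\0$.
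\end{proof}

A grid edge has {\em type} $k=(i,t)$, with $1\le i\le D$ and
$t\in\{1,2\}$, if coordinate $i$ changes along it between $t-1$ and~$t$.
A point lies on at most one edge of each type.
For a grid point $z$ and $\varepsilon\in\{0,1\}$, let
$C_k(z,\varepsilon)=1$ if $z$ is covered by an edge of $M_\varepsilon$
of type~$k$, and $C_k(z,\varepsilon)=0$ otherwise.
We write the coordinate $z_i=0,1,2$ as two bits
$(\alpha_i,\beta_i)=(0,0),(1,0),(1,1)$.
An ordinary acyclic Boolean circuit $C$ of polynomial size computes all
the bits $C_k(z,\varepsilon)$.
We may assume that all its inputs and gates are used.

Boolean circuits can be built from the gates of Definition~\ref{d-circ}.
Fan-out is provided by \COPY\ gates, and negation by a \COPY\ gate whose
two outputs enter a \NAND\ gate.
In a weak solution, the resulting operations $\neg,\wedge,\vee$ are
correct on pure inputs.
In addition, a conjunction with an input $0$ has output~$0$, and a
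disjunction with an input $1$ has output~$1$.

Our circuit consists of an acyclic {\em control part} and $D$
{\em latches}.
The control part reads the wires
$\alpha_1,\beta_1,\ldots,\alpha_D,\beta_D,\lambda$ and has one output
$g_k$ for each type~$k$.
It has three stages.
\begin{enumerate}
\item
Each input is copied five times by a chain of four \COPY\ gates, where
the second output of each gate is the input of the next.
The five sets of copies are fed into five copies of~$C$.
\item
For each $k$, the wire $c_k$ is the majority of the five results
for~$C_k$.
It is computed as the disjunction of the ten conjunctions of three
results.
\item
A \COPY\ gate with input $c_k$ has outputs $(e_k,f_k)$, and
$g_k=\neg f_k\vee\bigvee_{j\ne k}e_j$.
\end{enumerate}
Latch $i$ reads $g_{i,1},g_{i,2}$ and produces $\alpha_i,\beta_i$.
It has four private wires $y_0,y_1,y_2,y_3$ and the gates
\begin{equation}
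\label{latch}
\begin{array}{ll}
\text{\COPY}:~y_0\mapsto(\alpha_i,y_1),\qquad&
\text{\NAND}:~(g_{i,2},y_2)\mapsto y_3,\\
\text{\COPY}:~y_1\mapsto(y_2,\beta_i),&
\text{\NAND}:~(g_{i,1},y_3)\mapsto y_0.
\end{array}
\end{equation}
In a weak solution, $\beta_i\ne0$ implies $y_1\ne0$ and thus
$\alpha_i=1$.
So $(\alpha_i,\beta_i)$ is one of $(0,0)$, $(*,0)$, $(1,0)$, $(1,*)$,
$(1,1)$.
Reading $*$ as $1/2$, let $z_i=\alpha_i+\beta_i$.
We call $z\in[0,2]^D$ the {\em position} of the solution.

\begin{proposition}
\label{p-latch}
This circuit has the following properties.
\begin{itemize}
\item[\rm(a)]
The position of a weak solution is a grid point or the midpoint of an
edge of $M_0\cup M_1$.
\item[\rm(b)]
For $\varepsilon\in\{0,1\}$, the position defines a bijection from the
exact solutions with $\lambda=\varepsilon$ to the points missed
by~$M_\varepsilon$.
The starred wires of such a solution are the wires $y_0,y_1,y_2,y_3$ of
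the latches $i$ with $z_i=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider a weak solution with position~$z$.
We make four observations.

(i) {\em At most one wire $g_k$ differs from~$1$.}
If $g_k\ne1$, then $f_k\ne0$.
Hence $e_k=1$, and so $g_j=1$ for all $j\ne k$.

(ii) {\em If $z_i=t-1/2$, then $g_{i,t}\ne1$.}
If $\alpha_i=*$, then $y_1=y_2=0$ and $y_3=1$, so $g_{i,1}=1$ would give
$y_0=0$ and $\alpha_i=0$.
If $\beta_i=*$, then $y_2=1$, so $g_{i,2}=1$ would give $y_3=0$,
$y_0=1$, and $\beta_i=1$.

(iii) {\em If $t-1\le z_i\le t$, then $g_{i,t}\ne0$.}
If $g_{i,1}=0$, then $y_0=1$ and $z_i=2$.
If $g_{i,2}=0$, then $y_3=1$, and $g_{i,1}=1$ by~(i), so $y_0=0$ and
$z_i=0$.

By (i) and (ii), $z$ is a grid point or the midpoint of a grid edge.
A {\em rounding} of $(z,\lambda)$ is obtained by replacing a midpoint
$z$ with an endpoint of its edge, and a starred $\lambda$ with a pure
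value.

(iv) {\em If $C_k$ has the same value on all roundings, then $c_k$ has
this value.}
At most two inputs of the control part are starred.
Among the five copies of a wire at most one is starred, because a
starred first output of a \COPY\ gate makes all later copies~$0$.
So at least three copies of $C$ have pure inputs, and each of them reads
a rounding.
Three equal pure results determine the majority in stage~2.

Suppose $z$ is the midpoint of an edge of type~$k$.
By (ii), $g_k\ne1$, so $c_k\ne0$.
By (iv), $C_k$ has value $1$ on some rounding.
So the edge belongs to $M_0\cup M_1$, which proves~(a).
If $\lambda=\varepsilon$ is pure, then the edge belongs
to~$M_\varepsilon$.

Now let $\lambda=\varepsilon$ be pure, and suppose that $z$ is an
endpoint or the midpoint of an edge of $M_\varepsilon$, of type~$k$.
By (iv), $c_k=1$ and $c_j=0$ for $j\ne k$.
Then $g_k=0$, which contradicts~(iii).
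Hence $z$ is a grid point missed by~$M_\varepsilon$.

Conversely, fix such a point~$z$.
Then the inputs of the control part are pure, so all its wires are pure
and uniquely determined, and $g_k=1$ for all~$k$.
With both of its inputs equal to~$1$, the latch (\ref{latch}) has three
exact solutions.
The values $y_0=0$ and $y_0=1$ give pure solutions with $z_i=0$ and
$z_i=2$.
The value $y_0=*$ forces $y_3=y_2=y_1=*$, and then
$(\alpha_i,\beta_i)=(1,0)$ and $z_i=1$.
So exactly one exact solution has position~$z$, and its starred wires
are as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Apply (\ref{gates}) to this circuit.
We have already noted~(d).
By Propositions \ref{p-circ}(b) and~\ref{p-latch}(b), the CL vertices
other than $\0$ correspond to the points missed by~$M_1$.
By Lemma~\ref{l-grid}, these correspond to the ends of $L$ other
than~$\0$.
One direction of this bijection evaluates the control part, and the
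other reads off the position.
This proves~(a).

Each coordinate $z_i=1$ contributes one cycle of starred wires, with two
outputs of \NAND\ gates.
By Proposition~\ref{p-circ}(c), even points have sign $+1$ and odd
points have sign~$-1$.
The vertex $\0$ has sign $-1$ by Lemma~\ref{l-cycles}.
This proves~(b).

For (c), consider consecutive vertices $x,x'$ of a Lemke path for the
missing label~$\rho$.
They differ in one switch, which moves to an adjacent state.
Suppose both are late.
By Proposition~\ref{p-circ}(a) they have positions.
By (\ref{out}), and because $\sV$ and $\sS$ are not adjacent, these
positions are equal or differ by $1/2$ in one coordinate.
In the second case, by Proposition~\ref{p-latch}(a), one of them is the
midpoint of an edge of $M_0\cup M_1$ and the other is an endpoint of
that edge.
So along any stretch of late vertices, the position stays in one
component of $M_0\cup M_1$.

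Suppose next that $x$ is late and $x'$ is not.
The edge from $x$ to $x'$ lies on a facet with label~$\lambda^1$.
As $\lambda^1$ is not a head in~$x'$, this is the facet on which
$\lambda^1$ is inactive.
So $x$ has $\lambda=0$.
By Propositions \ref{p-circ}(b) and~\ref{p-latch}(b) there is only one
such late vertex, say~$x^o$, and its position is~$o$.

The Lemke path that starts at $\0$ begins with a vertex that is not late
and ends with one that is.
Its final stretch of late vertices therefore begins at~$x^o$.
So it ends in the component of~$o$, at the sink of the line that starts
at the source~$\0$.
Every other Lemke path has late endpoints and avoids~$x^o$.
All its vertices are therefore late, and its two endpoints belong to the
same line.
Both the lines and the Lemke paths pair up all ends, so the two pairings
are equal.
\end{proof}

\section{Related work}
\label{s-related}

The PPAD-completeness of bimatrix games is due to Chen, Deng, and Teng
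(2009), following Daskalakis, Goldberg, and Papadimitriou (2009).
Three later papers preserve more of the structure of a line system.
Goldberg, Papadimitriou, and Savani (2013) follow the line that starts
at the given source, and show that computing a Lemke--Howson solution is
PSPACE-complete.
Their result allows any missing label, and in this respect it goes
beyond Theorem~\ref{t-main}(c).
Kontogiannis, Panageas, Pollatos, and Yan (2026) preserve signs, and
show that finding an equilibrium of positive index in a nondegenerate
game is PPADS-complete.
The preprint {\em The Complexity of Computing a Unique Nash Equilibrium}
(2026) preserves uniqueness, by way of generalized circuits and
polymatrix games.
To our knowledge, none of these reductions produces polytopes of a fixed
combinatorial type or reproduces the pairing of all ends.
Kir\'aly and Pap (2013) showed PPAD-completeness for labeled polytopes
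whose inequalities are part of the input.

Sparse games were shown to be hard by Chen, Deng, and Teng (2006).
Batziou, Fearnley, Ghosh, and Savani (2026) prove hardness for win-lose
games with three nonzero entries in each row and column.
With two such entries, win-lose games are solvable in polynomial time
(Codenotti, Leoncini, and Resta, 2006).
Our games have two such entries, and differ from win-lose games only in
that one player has two different positive payoffs.

Several ingredients of our proof are borrowed.
The weak solutions of Definition~\ref{d-circ} are a variant of the
Pure-Circuit problem of Deligkas, Fearnley, Hollender, and Melissourgos
(2022), with \COPY\ in the role of their ``purify'' gate.
What we add is the conservation of starred values, which pentagons
enforce and which makes solutions unique and gives them signs.
Outvoting a few badly evaluated copies of a circuit is an idea of
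Daskalakis, Goldberg, and Papadimitriou (2009).
The embedding of lines in a cube in Lemma~\ref{l-grid} is that of
Rubinstein (2014).
Hollender and Goldberg (2018) relate lines to partial matchings of a
grid in their study of the mutilated chessboard.
The third state of a latch is known in circuit design as metastability
(Marino, 1981).

Euler complexes and the parity theorem for their room partitions are due
to Edmonds (2009), with a precursor in Todd (1974).
Edmonds and Sanit\`a (2010) show that the pivoting algorithm for a
second room partition may take exponential time on triangulated spheres.
Orientations and signs for Euler complexes were introduced by V\'egh and
von Stengel (2015), whose theory we use next.

\section{Rainbow matchings, Euler complexes, and other polytopes}
\label{s-conseq}

We begin with the consequences for games.

\begin{corollary}
\label{c-game}
Consider the games $(A,B)$ of switch systems in which both matrices have
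at most two nonzero entries in each row and column.
For these nondegenerate games, finding an equilibrium is PPAD-complete,
finding an equilibrium of index $+1$ is PPADS-complete, and finding the
Lemke--Howson solution for a given missing label is PSPACE-complete.
A line system with a single line is mapped to a game with a unique
equilibrium.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{t-main} with Proposition~\ref{p-game}.
The third claim uses that finding the sink of the line that starts at
$\0$ is PSPACE-complete (Papadimitriou, 1994; Goldberg, Papadimitriou,
and Savani, 2013), and that pivoting needs only polynomial space.
\end{proof}

The exact payoffs play no role here.
A block with positive entries $a,b$ in its first row and $c,d$ in its
second row, placed as in (\ref{block}), defines the same pentagon
whenever $b<a$, $c<d$, and $b/a+c/d>1$.
So each nonzero payoff of $A$ and $B$ can be changed independently by up
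to ten percent without affecting the supports, indices, or pairing of
the equilibria.

Now let $G_1,\ldots,G_h$ be directed five-cycles on a common set of $2h$
nodes.
A {\em rainbow matching} consists of one edge from each $G_t$ so that
every node is covered.
Its {\em sign} is the parity of the permutation obtained by listing each
chosen edge as tail followed by head.
The union of the cycles is an Euler digraph.
Without the requirement of one edge per cycle, a perfect matching of
opposite sign to a given one can be found in near-linear time (V\'egh
and von Stengel, 2015, Theorem~12).

\begin{theorem}
\label{t-rainbow}
Given directed five-cycles with a rainbow matching, finding another
rainbow matching is PPAD-complete, and finding one of opposite sign is
PPADS-complete.
This holds even if every node lies on at most three of the cycles.
\end{theorem}

\begin{proof}
Regard the switch $(u,v;\ell,m,r)$ as the cycle
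$u\to v\to\ell\to m\to r\to u$.
By (\ref{states}), its states are the edges of this cycle.
So the CL vertices are the rainbow matchings, and the vertex $\0$ is the
given matching of edges $(u,v)$.
Any two consecutive outer normals in (\ref{pent}) have positive
determinant.
Hence the signs of a vertex and of its matching agree up to a factor
that is the same for all of them.
Every instance arises from a switch system in this way, which gives
membership in the two classes.
Theorem~\ref{t-main} gives hardness.
\end{proof}

A {\em $d$-oik}, or Euler complex of dimension~$d$, is a multiset of
$d$-sets of nodes, called {\em rooms}, in which every set of $d-1$ nodes
lies in an even number of rooms.
It is a {\em manifold} if this number is always $0$ or~$2$.
An {\em orientation} gives a sign to each ordering of each room, which
alternates under transpositions, so that the signed sum of the rooms has
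simplicial boundary zero.
A {\em room partition} is a partition of the nodes into rooms.
For even~$d$, its {\em sign} is obtained by ordering each room and
multiplying the signs of the rooms with the parity of the concatenated
list of nodes.
This does not depend on any of the orders.

\begin{theorem}
\label{t-oik}
Let $d\ge4$ be even.
Given an oriented $d$-oik with a room partition, finding another room
partition is PPAD-complete, and finding one of opposite sign is
PPADS-complete.
Both statements hold for manifolds.
\end{theorem}

\begin{proof}
For even~$d$, the room partitions are the endpoints of pivoting paths
that lead from negative to positive sign and whose steps and direction
can be computed locally (V\'egh and von Stengel, 2015, Theorems 3
and~11).
This gives membership.

For hardness, take the cycles $G_1,\ldots,G_h$ obtained from
Theorem~\ref{t-main}.
The node $\rho$ lies on exactly two of them.
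Each cycle meets at most ten others, and $h\ge22$ by construction.
By Dirac's theorem we can arrange the cycles in a circle so that
neighbors are disjoint.
We start the numbering so that neither $G_1$ nor $G_h$ contains~$\rho$.

Take new nodes $a_0,\ldots,a_h$ and disjoint ordered sets
$Z_1,\ldots,Z_h$ of $d-3$ further new nodes each.
Replace $\rho$ by $a_0$ in one of its two cycles and by $a_h$ in the
other.
There are now $hd$ nodes.
Let $K_t$ be the list $(a_{t-1},a_t,Z_t)$, which is disjoint from~$G_t$.
A room of {\em color} $t$ is an edge of $G_t$, written as tail and head,
followed by the list $K_t$ without its $j$th entry, for some~$j$.
It has sign $(-1)^j$.
The rooms of color $t$ form the join of a directed cycle with the
oriented boundary of a simplex, which is an oriented manifold.
So all rooms together form an oriented $d$-oik.

To see that it is a manifold, suppose a set $W$ of $d-1$ nodes lies in
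rooms of two colors $t<t'$.
Then $W$ meets both $K_t$ and $K_{t'}$, but none of the sets~$Z_j$.
If $W$ contains $a_j$ with $0<j<h$, then the colors are $j$ and $j+1$.
But the rooms of these two colors have only $a_j$ and at most one of
$a_0,a_h$ in common, which is fewer than $d-1$ nodes.
Otherwise $t=1$, $t'=h$, and $a_h\in W$, but no room of color $1$
contains~$a_h$.

A room partition has $h$ rooms and must cover each~$Z_t$.
So it has one room of each color~$t$, and this room contains $Z_t$ and
exactly one of $a_{t-1},a_t$.
Because $a_1,\ldots,a_{h-1}$ are covered once each, there are only two
cases.
Either every room takes $a_{t-1}$ from~$K_t$, and the chosen edges
cover~$a_h$ but not~$a_0$.
Or every room takes $a_t$, and the chosen edges cover~$a_0$ but
not~$a_h$.
Hence the room partitions correspond bijectively to the rainbow
matchings.

It remains to compare the signs.
Let $E(a)$ be the list of nodes of a rainbow matching, with $a$ written
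in place of~$\rho$.
Moving blocks of even length does not change parity.
In the two cases, the sign of the partition is therefore
\[
\text{parity}\,(E(a_h),a_0,Z_1,\ldots,a_{h-1},Z_h)
\quad\text{and}\quad
(-1)^h\,\text{parity}\,(E(a_0),a_1,Z_1,\ldots,a_h,Z_h).
\]
The two lists differ by a cyclic permutation of the $h+1$ nodes
$a_0,\ldots,a_h$, so the two expressions are equal.
The first is the sign of the matching times a constant.
The claim now follows from Theorem~\ref{t-rainbow}.
\end{proof}

Finally, we ask which polytopes can take the place of the pentagon.
We use the following fact: a simple polytope whose two-dimensional faces
are all triangles or quadrilaterals is combinatorially a product of
simplices (Wiemeler, 2015; see also Yu and Masuda, 2021).

\begin{theorem}
\label{t-dich}
Fix a simple polytope $R$ of dimension $d\ge1$.
Suppose we are given a labeling of the facets of a power $R^h$ with $hd$
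labels, together with a CL vertex.
\begin{itemize}
\item[\rm(a)]
If $R$ is combinatorially a product of simplices, then a CL vertex of
opposite sign can be found in time $O(h)$.
\item[\rm(b)]
Otherwise, finding another CL vertex is PPAD-complete, and finding one
of opposite sign is PPADS-complete.
\end{itemize}
\end{theorem}

\begin{proof}
Moving along an edge of a simple polytope, and putting the new normal in
the place of the old one, reverses the sign of the determinant (V\'egh
and von Stengel, 2015, Proposition~4).

(a) Here $R^h$ is combinatorially a product of simplices.
Each simplex has exactly one facet that does not contain the given
vertex.
The label of that facet occurs at the vertex on a facet of exactly one
simplex.
This defines a map from the simplices to themselves, and we find a cycle
of this map, say of length~$k$.
In each simplex on the cycle, pivot to its unused facet and leave the
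facet whose label is brought in by the preceding simplex.
The result is a CL vertex.
We have made $k$ pivots and permuted $k$ labels cyclically, so the sign
is multiplied by $(-1)^k(-1)^{k-1}=-1$.

(b) Let $H$ be a two-dimensional face of $R$ with at least five edges.
It lies on $d-2$ facets, and each of its edges lies on one further
facet.
Given a switch system, use one copy of $R$ for each switch
$(u,v;\ell,m,r)$.
Give the $d-2$ facets that contain $H$ new labels that occur nowhere
else.
Label the facets of the edges of $H$ in cyclic order with
$u,v,\ell,m,r,\ldots,r$, and all remaining facets with~$r$.
The new labels force each CL vertex into the face~$H^h$, and a corner of
$H$ between two sides labeled $r$ cannot be used.
So the CL vertices are again the rainbow matchings.

At a corner of~$H$, list the normals of its two sides in cyclic order,
followed by the $d-2$ fixed normals.
Passing to the next corner takes one pivot and one transposition, so the
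determinant has the same sign at all corners.
Hence the sign of a CL vertex is that of its matching times a constant,
and Theorem~\ref{t-rainbow} applies.
\end{proof}

\section{Conclusions}
\label{s-conclude}

The labels on a product of pentagons can express the ends, signs, and
pairing of any line system.
In particular, they can express those of any oriented pivoting system
with a given CL state whose steps are computable in polynomial time.

The pairing in Theorem~\ref{t-main}(c) is obtained for one designated
missing label, and we have not determined the Lemke paths for the other
labels.
Is there a construction in which all missing labels give the same
pairing?
It would imply that it is PSPACE-hard to find any equilibrium that can
be reached by a sequence of Lemke--Howson paths.

Theorem~\ref{t-oik} concerns even dimensions.
In odd dimension, including the case $d=3$ mentioned by V\'egh and von
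Stengel (2015), unordered room partitions have no sign, and we make no
claim about that case.

Theorem~\ref{t-dich} classifies the powers of a single polytope.
The labeling in its proof works for any simple polytope with a face that
is a product of many polygons with at least five sides.
It would be interesting to know whether the absence of such faces is, in
general, the reason why a family of labeled polytopes is easy.

\section*{References}
\small
\frenchspacing
\setlength{\parindent}{-2em}
\setlength{\leftskip}{2em}
\setlength{\parskip}{.3ex}

\hspace*{-2em}Balthasar, A. V. (2009),
Geometry and Equilibria in Bimatrix Games.
PhD Thesis, London School of Economics.

Batziou, E., J. Fearnley, A. Ghosh, and R. Savani (2026),
The complexity of sparse win-lose bimatrix games.
arXiv:2602.18380.

Casetti, M. M., J. Merschen, and B. von Stengel (2010),
Finding Gale strings.
Electronic Notes in Discrete Mathematics 36, 1065--1072.

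Chen, X., X. Deng, and S.-H. Teng (2006),
Sparse games are hard.
Proc. 2nd WINE, 262--273.

Chen, X., X. Deng, and S.-H. Teng (2009),
Settling the complexity of computing two-player Nash equilibria.
Journal of the ACM 56, Article 14.

Codenotti, B., M. Leoncini, and G. Resta (2006),
Efficient computation of Nash equilibria for very sparse win-lose
bimatrix games.
Proc. 14th ESA, 232--243.

{\em The Complexity of Computing a Unique Nash Equilibrium} (2026).
Preprint, arXiv:2612.13114.

Daskalakis, C., P. W. Goldberg, and C. H. Papadimitriou (2009),
The complexity of computing a Nash equilibrium.
SIAM Journal on Computing 39, 195--259.

Deligkas, A., J. Fearnley, A. Hollender, and T. Melissourgos (2022),
Pure-Circuit: Strong inapproximability for PPAD.
Proc. 63rd FOCS, 159--170.

Dirac, G. A. (1952),
Some theorems on abstract graphs.
Proceedings of the London Mathematical Society (3) 2, 69--81.

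Edmonds, J. (2009),
Euler complexes.
In: Research Trends in Combinatorial Optimization, eds. W. Cook,
L. Lov\'asz, and J. Vygen, Springer, Berlin, 65--68.

Edmonds, J., and L. Sanit\`a (2010),
On finding another room-partitioning of the vertices.
Electronic Notes in Discrete Mathematics 36, 1257--1264.

Goldberg, P. W., C. H. Papadimitriou, and R. Savani (2013),
The complexity of the homotopy method, equilibrium selection, and
Lemke--Howson solutions.
ACM Transactions on Economics and Computation 1, Article 9.

Hollender, A., and P. W. Goldberg (2018),
The complexity of multi-source variants of the End-of-Line problem, and
the concise mutilated chessboard.
Electronic Colloquium on Computational Complexity, TR18-120.

Kir\'aly, T., and J. Pap (2013),
PPAD-completeness of polyhedral versions of Sperner's lemma.
Discrete Mathematics 313, 1594--1599.

Kontogiannis, A., I. Panageas, V. Pollatos, and J. Yan (2026),
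Finding a positive index Nash equilibrium is PPADS-complete.
arXiv:2609.23879.

Lemke, C. E., and J. T. Howson, Jr. (1964),
Equilibrium points of bimatrix games.
Journal of the Society for Industrial and Applied Mathematics 12,
413--423.

Marino, L. R. (1981),
General theory of metastable operation.
IEEE Transactions on Computers 30, 107--115.

Morris, W. D., Jr. (1994),
Lemke paths on simple polytopes.
Mathematics of Operations Research 19, 780--789.

Papadimitriou, C. H. (1994),
On the complexity of the parity argument and other inefficient proofs of
existence.
Journal of Computer and System Sciences 48, 498--532.

Rubinstein, A. (2014),
Computational complexity of approximate Nash equilibrium in large games.
arXiv:1405.0524.

Savani, R., and B. von Stengel (2006),
Hard-to-solve bimatrix games.
Econometrica 74, 397--429.

Savani, R., and B. von Stengel (2016),
Unit vector games.
International Journal of Economic Theory 12, 7--27.

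Shapley, L. S. (1974),
A note on the Lemke--Howson algorithm.
Mathematical Programming Study 1, 175--189.

Todd, M. J. (1974),
A generalized complementary pivot algorithm.
Mathematical Programming 6, 243--263.

V\'egh, L. A., and B. von Stengel (2015),
Oriented Euler complexes and signed perfect matchings.
Mathematical Programming, Series B 150, 153--178.
Cited in the numbering of arXiv:1210.4694.

von Stengel, B. (2021),
Finding Nash equilibria of two-player games.
arXiv:2102.04580.

Wiemeler, M. (2015),
Torus manifolds and non-negative curvature.
Journal of the London Mathematical Society 91, 667--692.

Yu, L., and M. Masuda (2021),
On descriptions of products of simplices.
Chinese Annals of Mathematics, Series B 42, 777--790.

\end{document}
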